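\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\Alc}{{\mathfrak A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\tG}{{\tilde G}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\br}{{\mathbf r}}
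\newcommand{\bs}{{\mathbf s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Index}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\age}{age}

\begin{document}

\title[Fusion of $D$-branes for non-simply connected groups]
{Fusion of $D$-branes and Verlinde rings for non-simply connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact, connected, semisimple Lie group with a multiplicative bundle gerbe of positive level. We prove that $Spin^c$ quantization takes the fusion of equivariant bundle gerbe $D$-branes in $G$ to a product on the positive energy representations of $LG$. This product is given by Verlinde's formula for the matrix proposed by Fuchs, Schellekens and Schweigert. The simply connected case is a theorem of Carey and Wang. We also prove the symplectic form of the Fuchs--Schweigert trace conjecture for every level, every genus and any number of boundary components.
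\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A pre-quantized quasi-Hamiltonian space can be regarded as a $D$-brane in a compact Lie group $G$, because the pull-back of a bundle gerbe on $G$ by its moment map is trivialized. When the gerbe is multiplicative, such $D$-branes can be fused. For simple and simply connected $G$, Carey and Wang \cite{CW} used the factorization theorem of \cite{MW} to prove that $Spin^c$ quantization carries this fusion to the product of the Verlinde ring $R_k(LG)$. Meinrenken \cite{Mei1} later realized the quantization as a push-forward in twisted K-homology, by way of \cite{FHT}, and left the extension to non-simply connected groups open.

Our purpose is to remove the hypothesis of simple connectivity from the theorem of Carey and Wang. For $G=\tG/Z$, Section 6 of \cite{CW} defines the quantization and the fusion coefficients as indices. The ring structure stated there rests on the compatibility of quantization with fusion, which is not proved in that setting. The coefficients are computed only for weights on which $Z$ acts freely. The difficulty lies in the remaining weights. Each of them supports several representations of $LG$, or one of higher multiplicity, and to separate these one needs traces of elements of $Z$ as well as dimensions.

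\subsection{Some background from physics}

The Wess-Zumino-Witten model on $\tG/Z$ is a simple current extension of the model on $\tG$, and the difficulty above is known as the resolution of fixed points. Fuchs, Schellekens and Schweigert \cite{FSS2} conjectured a formula for the modular matrix of the extension. It involves, for each $z\in Z$, the modular matrix $S^z$ of an `orbit Lie algebra' \cite{FSS1}. Fuchs and Schweigert \cite{FS} then conjectured that traces of central elements on conformal blocks are obtained from Verlinde's formula by replacing $S$ with $S^{z_i}$ at the $i$-th marked point.

Cases of type $A$ were computed in algebraic geometry by Pantev \cite{Pan}, Beauville \cite{Bea} and Oprea \cite{Opr}. The symplectic form of the conjecture concerns the $Spin^c$ index of the moduli space of flat connections. Krepski and Meinrenken \cite{KM} proved it for $SO(3)$. Following \cite{AMW2}, Meinrenken \cite{Mei2} proved it for all simple groups and surfaces with at most one boundary component. In that case the matrices $S^z$ with $z\neq1$ do not occur. The case of several boundary components is left open in \cite{Mei2}.

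\subsection{Mathematical summary}

Let $G=\tG/Z$ be compact, connected and semisimple, and let $k$ be a positive level which is multiplicative for $G$. The group $R_k(LG)$ has a basis $\chi_\bp$ indexed by \emph{labels} $\bp=(\lambda,\phi)$, taken up to the action of $Z$. Here $\lambda$ is a level $k$ weight which is trivial on $Z$, and $\phi$ is an irreducible projective representation of its stabilizer $Z_\lambda$. For $\bp=(\lambda,\phi)$ and $\bs=(\mu,\psi)$ put
\begin{equation}\label{bigS}
\cS_{\bp\bs}=\frac{|Z|}{|Z_\lambda||Z_\mu|}\sum_{z\in Z_\lambda\cap Z_\mu}
\tr\phi(\hat b_z)\,S^z_{\lambda\mu}\,\overline{\tr\psi(\hat b_z)} .
\end{equation}
The matrices $S^z$ are given explicitly in Definition \ref{def:S}, and the labels and the elements $\hat b_z$ in Section \ref{sec:labels}. Formula \eqref{bigS} is that of \cite{FSS2}. Let $(\cQ_{k,G},\boxtimes)$ be the fusion category of equivariant $D$-branes in $G$.

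\begin{main}
The matrix $\cS$ is unitary. The numbers
\[
N_{\bp\bq}^{\br}=\sum_{\bs}\frac{\cS_{\bp\bs}\,\cS_{\bq\bs}\,\overline{\cS_{\br\bs}}}{\cS_{0\bs}}
\]
are integers, and they are the structure constants of a commutative ring $(R_k(LG),\ast)$. The quantization $\chi_{k,G}:\cQ_{k,G}\to R_k(LG)$ satisfies
\[
\chi_{k,G}(M_1\boxtimes M_2)=\chi_{k,G}(M_1)\ast\chi_{k,G}(M_2).
\]
The moduli space of flat $G$-connections on a surface of genus $\mathsf g$, with boundary components labelled by $\bp_1,\dots,\bp_n$, has $Spin^c$ index
\begin{equation}\label{verlinde}
\sum_{\bs}\cS_{0\bs}^{\,2-2\mathsf g-n}\,\cS_{\bp_1\bs}\cdots\cS_{\bp_n\bs}.
\end{equation}
\end{main}

The condition on $k$ is the one needed to define $\boxtimes$. The trace formula of Fuchs and Schweigert is Theorem \ref{thm:FS}, and it holds at every level. All our results are about indices. We do not carry out the comparison with conformal blocks, which would use the vanishing theorems of \cite{Tel}, and we do not prove that $N_{\bp\bq}^{\br}\ge0$.

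Sections 2 and 3 set up the Lie theory and the $D$-branes. In Section 4 we recall the simply connected theory, and rewrite the phases in the fixed point formula of \cite{AMW} so that they are multiplicative under fusion even in the presence of central twists. In Section 5 we show that a twisted conjugacy class contributes exactly the matrix $S^z$. In Section 6 a rank argument gives a twisted factorization theorem for arbitrary $D$-branes, and the Main Theorem follows.

\section{The center of $\tG$ and the matrices $S^z$}

\subsection{Notation}

Let $\tG$ be a compact, connected, simply connected Lie group with maximal torus $T$ and closed fundamental alcove $\Alc\subset\ft$. Put $\e(x)=e^{2\pi ix}$. We write $e^\xi=\exp\xi$ and use real weights, so that $(e^\xi)^\lambda=\e(\lambda(\xi))$.

A level $k$ consists of a positive integer for each simple factor. The corresponding multiple of the basic inner product is $\la\cdot,\cdot\ra_k$, or simply $\la\cdot,\cdot\ra$. It gives the maps $\xi\mapsto k\xi$ and $\lambda\mapsto\lambda/k$ between $\ft$ and $\ft^*$. Let $\Lambda_k^*$ be the set of weights $\lambda$ with $\lambda/k\in\Alc$. Put $\kappa=k+h^\vee$, and measure all volumes with $\la\cdot,\cdot\ra_\kappa$. With $\rho$ the half sum of the positive roots and $\mu\in\Lambda_k^*$, set
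\[
\zeta_\mu=\frac{\mu+\rho}{\kappa},\qquad t_\mu=e^{\zeta_\mu},\qquad
J(t)=\prod_{\alpha>0}|1-t^\alpha|,\qquad S_{0\mu}=\frac{J(t_\mu)}{\vol T}.
\]
The point $\zeta_\mu$ is interior to $\Alc$. We shall use $\sum_{\alpha>0}\alpha(\xi)\alpha(\zeta)=\la\xi,\zeta\ra_{h^\vee}$.

Multiplication by a central element $z$ permutes the conjugacy classes. It acts on $\Alc$ by an affine map $z\cdot\zeta=w_z\zeta+\xi_z$, where $w_z$ is in the Weyl group and $e^{\xi_z}=z$. It acts on $\Lambda_k^*$ by $z\cdot\lambda=w_z\lambda+k\xi_z$, and $z\cdot\zeta_\mu=\zeta_{z\cdot\mu}$ (see \cite{Tol,Mei2}). Let $N_z\subset\tG$ be the coset of $T$ representing $w_z$. For $\zeta\in\Alc$,
\begin{equation}\label{twist}
z\cdot\zeta=\zeta\ \text{ and }\ g\in N_z\quad\Longrightarrow\quad e^\zeta ge^{-\zeta}=zg,
\end{equation}
and the converse holds when $\zeta$ is interior.

\subsection{Almost commuting pairs}

Fix a central element $z$. Let $\ft^z$ and $\ft_z$ be the kernel and the image of $1-w_z$, and let $\pi_z$ be the orthogonal projection onto $\ft^z$. Let $o_z\in\Alc\cap\ft_z$ be the barycenter of the orbit of $0$ under the powers of $z$. The fixed set of $z$ in $\ft$ is $o_z+\ft^z$. The set
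\[
\Alc_z=\{v\in\ft^z\mid o_z+v\text{ is interior to }\Alc\}
\]
is open and convex in $\ft^z$, and has $0$ in its closure.

Let $K_z$ be the derived group of the centralizer of $\ft^z$. It is simply connected. Since $N_z$ centralizes $\ft^z$, the element $w_z$ belongs to the Weyl group of $K_z$. Hence $T_z=\exp\ft_z$ is a maximal torus of $K_z$. Put $a=e^{o_z}$ and choose $b=b_z\in N_z\cap K_z$, so that $aba^{-1}b^{-1}=z$. The next lemma is part of the theory of almost commuting pairs \cite{BFM,Sch}.

\begin{lemma}\label{pairs}
\begin{enumerate}
\item All pairs in $K_z$ with commutator $z$ are conjugate in $K_z$. In particular some $f\in K_z$ conjugates $(a,b)$ to $(b^{-1},a)$.
\item Let $W_z$ be the normalizer of $\ft^z$ in $\tG$ modulo its centralizer. Each $w\in W_z$ has a representative $n_w$ commuting with $a$ and $b$.
\item For $v\in\Alc_z$, the conjugacy class of $ae^v$ meets $N_z$ in the disjoint union of the $T$-orbits of the points $be^{wv}$, $w\in W_z$.
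\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $a$ is regular in $K_z$, since $ae^v$ is regular in $\tG$ for $v\in\Alc_z$. If $(a',b')$ has commutator $z$, the class of $a'$ is a fixed point of $z$ in the alcove of $K_z$. These fixed points form a convex set. The class of $a$ is isolated in it, because $w_z$ fixes no non-zero vector of $\ft_z$. So we may assume $a'=a$. Then $b'\in T_zb$, which is a single $T_z$-orbit.

(2) Any representative normalizes $K_z$, and by (1) it can be corrected by an element of $K_z$.

(3) Let $\Lambda_r^\vee$ be the co-root lattice. The $T$-orbits in $N_z$ are the cosets $T_zbe^{v'}$ with $v'\in\ft^z/\pi_z\Lambda_r^\vee$, and $f$ conjugates $be^{v'}$ to $ae^{v'}$. By (2), each $be^{wv}$ lies in the given class. Conversely, suppose that $o_z+v'=y(o_z+v)$ with $y$ in the affine Weyl group. Then $y^{-1}zyz^{-1}$ lies in the affine Weyl group and fixes a regular point, so $y$ commutes with $z$. Its linear part therefore preserves $\ft^z$, and $v'\in W_zv+\pi_z\Lambda_r^\vee$.

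The $n_w$ normalize $T_z$, so for disjointness it suffices to compare $be^{wv}$ with $be^v$. If they lie in one orbit, some element of $Tn_w$ centralizes $be^v$. This centralizer is a torus containing $\exp\ft^z$, so $w=1$.
\end{proof}

Let $\h\subset\g$ be the centralizer of $a$ and $b$. It has $\ft^z$ as a Cartan subalgebra, and its roots do not vanish on $\Alc_z$. Let $d_z$ be the number of roots of $\h$ which are positive on $\Alc_z$, and let $l(w)$ be the number of these which are negative on $w\Alc_z$.

Suppose that $z$ fixes some $\lambda\in\Lambda_k^*$, so that $k\xi_z=\lambda-w_z\lambda$ is a weight. Since $|\alpha(o_z)|<1$ for every root, the centralizer $L$ of $a$ in $\tG$ equals that of $o_z$. It is normalized by $b$, so it also centralizes $\xi_z=o_z-w_zo_z$. Hence $k\xi_z$ extends to a character $\delta_z$ of $L$. Put
\[
\sgn_z(w)=(-1)^{l(w)}\delta_z(n_w)^{-1}.
\]
This is well defined, because $n_w$ is unique up to elements of $T$ fixed by $w_z$.

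\begin{definition}\label{def:S}
For $\lambda,\mu\in\Lambda_k^*$ fixed by $z$, let
\[
S^z_{\lambda\mu}=\frac{i^{d_z}\,e^{-3\pi i\la o_z,o_z\ra}}{\vol(T/T_z)}
\sum_{w\in W_z}\sgn_z(w)\,\e\bigl(-\la w\pi_z\zeta_\lambda,\pi_z\zeta_\mu\ra_\kappa\bigr).
\]
\end{definition}

For $z=1$ this is the Kac--Peterson matrix $S$. For a product of groups it is the tensor product of the matrices of the factors.

\begin{remark}
The following comparison with \cite{FSS1,FSS2} is not used in the proofs. Let $\tG$ be simple. If $W_z$ is the Weyl group of $\h$, then $\sgn_z=\det$, and $S^z$ is the Kac--Peterson matrix of the orbit Lie algebra times a constant phase. The exceptions are the non-trivial central elements in types $B_{r+1}$ and $C_{2r}$. There $\h=\mathfrak{so}(2r)$, the group $W_z$ has type $B_r$, and $\sgn_z$ equals $(-1)^k$ on a change of sign of one coordinate. The substitution $x_j\mapsto\kappa/2-x_j$ in the coordinates of $\pi_z(\lambda+\rho)$ then gives the matrix of the orbit Lie algebra $A_{2r}^{(2)}$, up to a constant phase and signs of rows and columns. These do not affect the form of the trace formula, since $z$ has order two.
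\end{remark}

\section{Bundle gerbe $D$-branes in $G$}

From now on $G=\tG/Z$, and unless we say otherwise $k$ is \emph{multiplicative} for $G$. This means that $\la\xi,\xi\ra\in2\ZZ$ whenever $\xi\in\ft$ and $e^\xi\in Z$, or equivalently that $k$ comes from $H^4(BG,\ZZ)$ \cite{Hen}. Then $G$ carries a multiplicative bundle gerbe with connection $\cG$ \cite{CJMSW,Wal}, associated with the Cartan 3-form $\Theta_k$ and the 2-form $\varrho(g_1,g_2)=\frac12\la g_1^*\theta,g_2^*\bar\theta\ra$. Here $\theta$ and $\bar\theta$ are the left and right Maurer--Cartan forms.

We use $\cG$ as follows. A \emph{lift} $\hat g$ of a smooth map $g$ into $G$ is a trivialization of $g^*\cG$ with connection. It has a curvature 2-form $\omega$ with $d\omega=-g^*\Theta_k$, and lifts exist locally. Two lifts differ by a Hermitian line bundle $\Hom(\hat g,\hat g')$ with a connection of curvature $-2\pi i(\omega'-\omega)$. An isomorphism of lifts is a parallel unit section of this bundle. The multiplicative structure provides a lift $\hat g_1\hat g_2$ of $g_1g_2$, of curvature $\omega_1+\omega_2+\varrho(g_1,g_2)$. This product is associative and has a unit and inverses, up to coherent isomorphisms which we suppress. The conjugate ${}^t\hat g=\hat t\hat g\hat t^{-1}$ does not depend on the local lift $\hat t$.

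\subsection{Fusion of $D$-branes}

For quasi-Hamiltonian spaces $(M,\omega,\Phi)$ we follow \cite{AMM}. Thus $v_\xi$ generates the flow of $e^{r\xi}$, and $\iota(v_\xi)\omega=\frac12\Phi^*\la\theta+\bar\theta,\xi\ra$.

\begin{definition}
A \textbf{$D$-brane} is a compact quasi-Hamiltonian $G$-manifold $(M,\omega,\Phi)$ with a lift $E$ of $\Phi$ of curvature $\omega$. The \textbf{fusion} $M_1\boxtimes M_2$ is $M_1\times M_2$ with moment map $\Phi_1\Phi_2$ and lift $E_1E_2$. The \textbf{opposite} $M^*$ is $M$ with $\Phi^{-1}$ and $E^{-1}$.
\end{definition}

\begin{lemma}
There is a unique isomorphism $\epsilon_{t,x}:{}^tE_x\to E_{tx}$ over $\tG\times M$ which is the identity at $t=1$. It is compatible with products in $\tG$, with fusion, and with isomorphisms of $D$-branes.
\end{lemma}

\begin{proof}
The curvature of ${}^tE$ is $\omega+\varrho(t,\Phi)-\varrho(t\Phi t^{-1},t)$. By the moment map condition, this is the pull-back of $\omega$ under the action map. So the two lifts differ by a flat line bundle, trivialized along $\{1\}\times M$. As $\tG$ is simply connected, the trivialization extends uniquely. The compatibilities follow from uniqueness.
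\end{proof}

We call $M$ \emph{equivariant} if $\epsilon_{z,x}=1$ for $z\in Z$. The equivariant $D$-branes form the category $\cQ_{k,G}$, which is the fusion category $\cQ_{(k,1),G}$ of \cite{CW}.

A \emph{$\tG$-brane} is a $D$-brane $X$ whose moment map is given as a map to $\tG$, again written $\Phi$. It is a quasi-Hamiltonian $\tG$-manifold pre-quantized at level $k$, and $E$ amounts to the pre-quantization line bundle on the associated $L\tG$-manifold \cite{CW,Kre}. An automorphism $\sigma$ of the underlying $D$-brane has \emph{degree} $z\in Z$ if $\Phi\circ\sigma=z\Phi$. We call $(X,\sigma)$ a \emph{twisted brane} of degree $z$ if, in addition, $\sigma$ generates a finite group acting freely on $X$. Twisted branes are closed under fusion and opposites. Every $D$-brane $M$ has a cover $\tilde M=M\times_G\tG$, and its deck transformations give twisted branes $(\tilde M,z)$.

The braid map $(x_1,x_2)\mapsto(\Phi_1(x_1)x_2,x_1)$ of \cite{AMM} is covered by $E_1E_2=({}^{\Phi_1}E_2)E_1$ followed by $\epsilon$. This makes sense if $M_1$ is a $\tG$-brane or if $M_2$ is equivariant, and it is natural for automorphisms of degree $1$ of $M_1$. We obtain:

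\begin{lemma}\label{braid}
Equivariant $D$-branes commute under fusion, up to isomorphism. A twisted brane of degree $1$ commutes with every twisted brane, up to isomorphism.
\end{lemma}

\subsection{The line of a commuting pair}

For $t,g\in\tG$ whose images in $G$ commute, put
\[
\cL(t,g)=\Hom({}^t\hat g,\hat g)=\Hom(\hat t\hat g,\hat g\hat t).
\]
This line depends only on the images in $G$. It is a form of the Chern--Simons line of a flat torus \cite{Fre}. In families it has a connection, with curvature 2-form $\varrho(g,t)-\varrho(t,g)$. The definition supplies the following structures, all of which preserve connections:
\begin{itemize}
\item products $\cL(t,g)\otimes\cL(t,g')\to\cL(t,gg')$ and $\cL(t,g)\otimes\cL(t',g)\to\cL(tt',g)$;
\item a pairing $(\cdot,\cdot):\cL(t,g)\otimes\cL(g,t)\to\CC$, under which the two products are dual;
\item identity elements $1_t\in\cL(t,t)$;
\item conjugation maps $y\mapsto{}^ny$ from $\cL(t,g)$ to $\cL(ntn^{-1},ngn^{-1})$.
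\end{itemize}
For fixed $t$, the unit vectors of the lines $\cL(t,\cdot)$ form a central extension $\hat C(t)$ of $\{g\in\tG\mid[t,g]\in Z\}$. If $n$ belongs to this group, then $y\mapsto{}^ny$ is conjugation by any $\hat n\in\hat C(t)$ over $n$. Indeed, $\hat n$ is the same thing as an identification of ${}^n\hat t$ with $\hat t$.

If $g$ centralizes $\zeta\in\ft$, let $s_\zeta(g)\in\cL(e^\zeta,g)$ be the parallel transport of $1\in\cL(1,g)$ along $e^{r\zeta}$, $0\le r\le1$. Then $s_\zeta$ is a homomorphism. On pairs $(e^\zeta,e^\xi)$ in $T$ the curvature is $\la d\xi,d\zeta\ra$. Stokes' theorem on a square and on a triangle shows that
\begin{equation}\label{stokes}
r\mapsto\e(-r\la\xi,\zeta\ra)\,s_\zeta(e^{r\xi})\ \text{ is parallel},\qquad
1_{e^\zeta}=\e(-\tfrac12\la\zeta,\zeta\ra)\,s_\zeta(e^\zeta).
\end{equation}

For an automorphism $\sigma$ of a $D$-brane $X$, put $X^{t,\sigma}=\{x\mid tx=\sigma x\}$. On this set define
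\[
h_\sigma(t,x)=\sigma^{-1}\circ\epsilon_{t,x}\in\cL(t,\Phi(x)).
\]
This is parallel in $(t,x)$, invariant under conjugation, and multiplicative under fusion. It also satisfies
\begin{equation}\label{hprod}
h_\sigma(t,x)\,h_{\sigma'}(t',x)=h_{\sigma'\sigma}(tt',x).
\end{equation}

\subsection{Symmetric $D$-branes and representations of $LG$}\label{sec:labels}

Let $\zeta_*$ be the barycenter of $\Alc$ and put $\hat N=\hat C(e^{\zeta_*})$. By \eqref{twist}, this is a central extension of $\bigcup_{z\in Z}N_z$. Write $\hat N_z$ for the part over $N_z$, and $\hat N_A=\bigcup_{z\in A}\hat N_z$ for a subgroup $A\subset Z$. Let $\hat b_z\in\hat N_z$ be any element over $b_z$.

If $z$ fixes $\zeta\in\Alc$ and $g\in N_z$, we identify the unit circle of $\cL(e^\zeta,g)$ with the fiber of $\hat N$ over $g$, by transport inside the fixed set of $z$. The connection is flat in these directions. The identifications respect products. They turn conjugation by $n\in N_{z'}$, which replaces $\zeta$ by $z'\cdot\zeta$, into conjugation by $\hat n$ in $\hat N$.

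The maps $s_\zeta$ become a single splitting $s:T\to\hat N$. A weight $\lambda$ thus defines a character $\lambda(u\,s(y))=u\,y^\lambda$ of $\hat N_1=U(1)\times T$. A representation of $\hat N_A$ \emph{has weight} $\lambda$ if $\hat N_1$ acts by this character. By \eqref{stokes}, conjugation by $\hat N_z$ takes $s(e^\xi)$ to $\e(-\la\xi_z,w_z\xi\ra)s(e^{w_z\xi})$. Hence it takes the weight $\lambda$ to $z\cdot\lambda$.

Call $\lambda$ \emph{neutral} if it is trivial on $Z$. A \emph{label} is an $\hat N$-conjugacy class of pairs $(\lambda,\phi)$, where $\lambda\in\Lambda_k^*$ is neutral and $\phi$ is an irreducible representation of $\hat N_{Z_\lambda}$ of weight $\lambda$. We take $R_k(LG)$ to be the free abelian group on the labels. The unique label with $\lambda=0$ is written $0$.

\begin{remark}
This is the usual group of positive energy representations. The loops $r\mapsto e^{r\zeta_*}ge^{-r\zeta_*}=e^{r\xi_z}g$, for $g\in N_z$, meet all components of $LG$, and $\cL(e^{\zeta_*},g)$ is the fiber of the transgression of $\cG$ at such a loop. An irreducible positive energy representation corresponds to the representation of $\hat N$ on its highest weight vectors \cite{Tol}, and the latter is induced from a pair $(\lambda,\phi)$.
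\end{remark}

For $\lambda\in\Lambda_k^*$, let $\cC_\lambda\subset\tG$ be the conjugacy class of $g_\lambda=e^{\lambda/k}$. It is pre-quantizable and simply connected. Hence it is a $\tG$-brane in a unique way, and translation by $z\in Z_\lambda$ is covered by an automorphism, unique up to $U(1)$. For $\hat y\in\hat N_z$ over $y$ we have $y^{-1}g_\lambda y=zg_\lambda$. Let $\sigma(\hat y)$ be the automorphism covering $z$ for which
\begin{equation}\label{normal}
\bigl(h_{\sigma(\hat y)}(y^{-1},g_\lambda),\,\hat y^{-1}\bigr)=1.
\end{equation}

\begin{lemma}\label{classes}
The map $\hat y\mapsto\sigma(\hat y)$ is an action of $\hat N_{Z_\lambda}$ on the $D$-brane $\cC_\lambda$, in which $\hat N_1$ acts by the scalars $\lambda^{-1}$. For $\hat n\in\hat N_{z'}$, there is an isomorphism of $D$-branes $\cC_\lambda\to\cC_{z'\cdot\lambda}$ taking $\sigma(\hat y)$ to $\sigma(\hat n\hat y\hat n^{-1})$.
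\end{lemma}

\begin{proof}
It is an action by \eqref{hprod}. Since $h_1(e^{r\xi},g_\lambda)$ is parallel, \eqref{stokes} gives $(h_1(e^\xi,g_\lambda),s(e^\xi))=\e(\lambda(\xi))$. This determines the action of $\hat N_1$. Finally, translation by $z'$ takes $ng_\lambda n^{-1}$ to $g_{z'\cdot\lambda}$, and \eqref{normal} is invariant under conjugation.
\end{proof}

Let $A\subset Z_\lambda$ be a subgroup and $\phi_0$ a one-dimensional representation of $\hat N_A$ of weight $\lambda$. Such a $\phi_0$ always exists if $A$ is cyclic. Then
\begin{equation}\label{sigmaz}
\sigma_z=\phi_0(\hat y)\,\sigma(\hat y),\qquad \hat y\in\hat N_z,
\end{equation}
defines a free action of $A$ on $\cC_\lambda$. By the proof above, $\epsilon$ restricts to the character $\lambda$ on $Z$. So the $D$-brane $\cC_\lambda/A$ is equivariant when $\lambda$ is neutral.

An irreducible projective representation of a finite abelian group is induced from a one-dimensional one. For each label $\bp=(\lambda,\phi)$ we may therefore choose $(A,\phi_0)$ inducing $\phi$. We put $\cC_\bp=\cC_\lambda/A$.

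\section{$Spin^c$ quantization and fixed points}

\subsection{The quantization of a $D$-brane}

For a $\tG$-brane $X$, let $\Ind(X)$ be the index of the $Spin^c$ Dirac operator on $\Phi^{-1}(1)/\tG$, twisted by the pre-quantization line bundle. Singular quotients are treated as in \cite{MS,MW}, for instance by reducing at a generic nearby value of the moment map. Automorphisms of degree $1$ act on the index space. For a twisted brane of degree $1$, let $\Ind(X,\sigma)$ be the trace of $\sigma^{-1}$.

If a finite abelian group $\Gamma$ acts freely by automorphisms of degree $1$, then
\begin{equation}\label{average}
\Ind(X/\Gamma)=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\Ind(X,\gamma).
\end{equation}
The action on $E$ may be multiplied by any character of $\Gamma$. By Fourier inversion, the traces are therefore determined by ordinary indices of quotients.

For $M\in\cQ_{k,G}$ put $\Ind_G(M)=\Ind(\tilde M)$. This is the index of $\Phi^{-1}(1)/G$.

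\begin{definition}
The \textbf{quantization} of $M\in\cQ_{k,G}$ is
\[
\chi_{k,G}(M)=\sum_\bp\Ind_G(M\boxtimes\cC_\bp^*)\,\chi_\bp\in R_k(LG).
\]
\end{definition}

This is the definition of \cite{CW}, written with the shifting trick. Let $V_\lambda(M)$ be the index space of $\tilde M\boxtimes\cC_\lambda^*$. An element $\hat y\in\hat N_z$, $z\in Z_\lambda$, acts by the deck transformation $z$ on the first factor and through $\sigma(\hat y)$ on the second. So $V_\lambda(M)$ is a virtual representation of $\hat N_{Z_\lambda}$ of weight $\lambda$.

\begin{lemma}\label{mult}
The coefficient of $\chi_{(\lambda,\phi)}$ in $\chi_{k,G}(M)$ is the multiplicity of $\phi$ in $V_\lambda(M)$, and $V_\lambda(M)=0$ if $\lambda$ is not neutral. Moreover $\chi_{k,G}(\cC_\bp)=\chi_\bp$.
\end{lemma}

\begin{proof}
The cover of $M\boxtimes(\cC_\lambda/A)^*$ is $(\tilde M\boxtimes\cC_\lambda^*)/A$. Its index is the multiplicity of $\phi_0$ in $V_\lambda(M)$, which by Frobenius reciprocity is that of $\phi$. By Lemma \ref{classes}, this holds for every representative of the label. If $\lambda$ is not neutral, $Z$ acts trivially on $\tilde M\times\cC_\lambda$ and non-trivially on the line bundle, so the index space vanishes.

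In $\cC_\lambda\boxtimes\cC_{\lambda'}^*$ the set $\Phi^{-1}(1)$ is empty unless $\lambda=\lambda'$. In that case it is the diagonal, a single orbit on which $EE^{-1}$ is canonically trivial. Thus, for $\sigma_z$ as in \eqref{sigmaz},
\begin{equation}\label{orth}
\Ind\bigl((\cC_\lambda,\sigma_z)\boxtimes(\cC_{\lambda'},\sigma_z)^*\bigr)=\delta_{\lambda\lambda'}.
\end{equation}
The cover of $\cC_\lambda/A$ lies over the classes in the $Z$-orbit of $\cC_\lambda$. Its components over $\cC_\lambda$ are permuted transitively by $Z_\lambda$, with stabilizer $A$. So $V_\lambda(\cC_\lambda/A)$ is induced from $\phi_0$.
\end{proof}

\subsection{The simply connected theory}

Write $\chi(X)\in R_k(L\tG)$ for the quantization of a $\tG$-brane with respect to $\tG$. The Verlinde ring $R_k(L\tG)$ is a quotient of the representation ring of $\tG$, and its characters are the evaluations at the $t_\mu$. Orthogonality gives
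\begin{equation}\label{plancherel}
\Ind(X)=\sum_{\mu\in\Lambda_k^*}S_{0\mu}^2\,\chi(X)(t_\mu).
\end{equation}
At a point $x$ with $\Phi(x)=g$, put $\Pi=\Phi^*\bar\theta:T_xX\to\g$ and $Y=\Pi^{-1}(\g^g)$. This is the tangent space of the cross-section through $x$, and $\omega|_Y$ is non-degenerate \cite{AMM}. We give $Y$ a compatible complex structure, invariant under the symmetry being considered. We rely on the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item \textup{(\cite{MW,CW})} $\chi(X_1\boxtimes X_2)=\chi(X_1)\ast\chi(X_2)$.
\item \textup{(\cite{AMW})} Let $t=t_\mu$. The components $F$ of $X^t$ are symplectic, and
\[
\chi(X)(t)=\sum_Fc_F\int_Fe^\beta\,U_F .
\]
Here $\beta$ is a 2-form on $X$ with $d\beta=-\Phi^*\Theta_\kappa$, and $U_F$ is a polynomial with constant term $1$ in the real characteristic classes of the eigenbundles of $t$ on $TX|_F$. For any $x\in F$, write $\Phi(x)=e^\xi$ with $\xi$ in a Weyl translate of $\Alc$. Then
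\begin{equation}\label{cF}
c_F=\ell\cdot{\det}'(1-t^{-1}|Y^{1,0})^{-1}\prod_{\alpha}(1-t^{-\alpha})^{-\lceil\alpha(\xi)\rceil}.
\end{equation}
The product is over all roots, $\det'$ omits zero eigenvalues, and $\ell$ is the eigenvalue of $t$ on the pre-quantization line at the point $(x,\xi)$ of the $L\tG$-manifold.
\end{enumerate}
\end{theorem}

In \cite{AMW} the integrand is written as $\zeta_F(t)^{1/2}\hat A(F)e^{c_1(\cL_F)/2}/D_{\mathbb R}(\nu_F,t)$. Formula \eqref{cF} is its constant term, expressed in a cross-section as in \cite[\S\S4.3--4.4]{AMW}. The description of $c_1(\cL_F)/2$ by $\beta$ is in \cite[\S\S3.2--3.3]{Mei2}.

For a twisted brane of degree $1$, define $\chi(X,\sigma)\in R_k(L\tG)\otimes\CC$ by taking traces of $\sigma^{-1}$ in place of indices. Then \eqref{plancherel} and Theorem \ref{known} hold for $\chi(X,\sigma)$, with $X^{t,\sigma}$ in place of $X^t$, and with $\sigma^{-1}t$ acting on tangent spaces and lines. To see this, apply them to the quotients in \eqref{average} and use Fourier inversion. For (1) one uses $(X_1\boxtimes X_2)/(\Gamma_1\times\Gamma_2)=X_1/\Gamma_1\boxtimes X_2/\Gamma_2$. For (2) one uses $(X/\Gamma)^t=\bigsqcup_\gamma X^{t,\gamma}/\Gamma$.

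\subsection{A multiplicative form of the fixed point data}

Let $(X,\sigma)$ be a twisted brane of any degree, $t=t_\mu$, $x\in X^{t,\sigma}$ and $g=\Phi(x)$. On $V=T_xX$ consider the bilinear form
\[
B(v,v')=\omega(v,v')+\tfrac12\la\Pi v,\Pi v'\ra .
\]
An analogous tensor is used for quasi-Poisson manifolds in \cite{LS}. Since $\Pi v_\xi=(1-\Ad_g)\xi$, the moment map condition reads
\begin{equation}\label{Bmoment}
B(v_\xi,v')=\la\xi,\Pi v'\ra .
\end{equation}
Extend $B$ to $V_\CC$, conjugate linearly in the first variable. Its real part is non-negative. Let $V_u\subset V_\CC$ and $\g_u\subset\g_\CC$ be the $u$-eigenspaces of $\sigma^{-1}t$ and of $\Ad_t$.

The matrix of a non-degenerate form with non-negative real part has eigenvalues with arguments in $[-\pi/2,\pi/2]$. Let $\arg\det$ be the sum of these arguments. It is continuous, and hence independent of the basis. For a unitary operator with eigenvalues $\e(\theta_j)$, $0\le\theta_j<1$, put $\age=\sum\theta_j$.

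\begin{lemma}\label{B}
The form $B$ is non-degenerate. Put $m_u=\frac12\dim V_u-\frac1\pi\arg\det B|_{V_u}$.
\begin{enumerate}
\item $m_u=\dim(Y^{1,0}\cap V_u)+\age(\Ad_g^{-1}|\g_u)$.
\item Under fusion the $m_u$ add, and the densities $|\det B|_{V_1}|^{1/2}$ on the sets $X^{t,\sigma}$ multiply.
\item In degree $1$, this density is the Liouville density of $X^{t,\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V=Y\oplus Y'$ with $Y'=\{v_\eta\mid\eta\perp\g^g\}$, and $B(Y',Y)=0$ by \eqref{Bmoment}. So we may treat the summands separately. If $\Ad_g\eta=\e(\theta)\eta$ with $0<\theta<1$, then $B(v_\eta,v_\eta)=(1-\e(\theta))|\eta|^2$. This has argument $\pi(\theta-\frac12)$, so it contributes $1-\theta$ to $m_u$.

On $Y$ we have $\la\Pi v,\Pi v'\ra=\omega(nv,v')$, where $nv=v_{\Pi v}$ and $n^2=0$. Hence the forms $\omega+r\la\Pi\cdot,\Pi\cdot\ra$, $r\ge0$, have the same determinant on each eigenspace in $Y_\CC$. For $r=0$ the arguments are $-\pi/2$ on $Y^{1,0}$ and $\pi/2$ on $Y^{0,1}$. This proves non-degeneracy and (1). It also proves (3), because in degree $1$ we have $g\in T$ and so $V_1\subset Y_\CC$.

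For a fusion product, $B(v,v')=B_1(v,v')+B_2(v,v')+\la\Phi_1^*\theta(v),\Phi_2^*\bar\theta(v')\ra$. This is block triangular, which gives (2).
\end{proof}

Using principal values of the powers, define
\[
P(x)=\prod_{u\ne1}(1-u^{-1})^{-m_u}.
\]

\begin{proposition}\label{local}
In degree $1$ we have $c_F=\mu(h_\sigma(t,x))\,P(x)$ for every $x\in F$.
\end{proposition}

\begin{proof}
Passing to the quotient by $\sigma$, we may assume $\sigma=1$. Put $\zeta=\zeta_\mu$. The moment map is constant along the loop $e^{r\zeta}x$. Let $H$ be the holonomy of the pre-quantization line bundle around this loop. Kostant's formula gives $\ell=\e(\la\xi,\zeta\ra)H$. Since $\epsilon$ is parallel, $h_1(t,x)=H\,s(e^\xi)$. Therefore
\[
\mu(h_1(t,x))=\ell\,\e\bigl(\mu(\xi)-\la\xi,\zeta\ra\bigr).
\]
The root $\alpha$ contributes $\lceil\alpha(\xi)\rceil-\alpha(\xi)$ to the age in Lemma \ref{B}(1). So \eqref{cF} becomes $c_F=\ell\,P(x)\prod_\alpha(1-t^{-\alpha})^{-\alpha(\xi)}$. For $\alpha>0$ the argument of $1-t^{-\alpha}$ is $\pi(\frac12-\alpha(\zeta))$. The last product is thus
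\[
\e\Bigl(\sum_{\alpha>0}(\alpha(\zeta)-\tfrac12)\alpha(\xi)\Bigr)
=\e\bigl(\la\xi,\zeta\ra_{h^\vee}-\rho(\xi)\bigr)=\e\bigl(\mu(\xi)-\la\xi,\zeta\ra\bigr).\qedhere
\]
\end{proof}

\section{Moduli spaces of flat connections and the trace formula}

Let $D=\tG\times\tG$ be the fused double of \cite{AMM}, with moment map $[g_1,g_2]$ and lift $[\hat g_1,\hat g_2]$. It is pulled back from an equivariant $D$-brane $D_G=G\times G$, so $Z\times Z$ acts on it. Call a twisted brane \emph{standard} if it is a fusion product of spaces $\cC_\lambda$, $\cC_\lambda^*$ and $D$, each twisted by an automorphism \eqref{sigmaz} or by an element of $Z\times Z$. The usual formulas then also define a quasi-Hamiltonian 2-form $\omega^\kappa$ for the inner product $\la\cdot,\cdot\ra_\kappa$. Let $d\nu$ be the density of Lemma \ref{B} formed with $\omega^\kappa$ and this inner product.

Let $\cA_\mu$ be the quotient of the group algebra of $\hat N_{Z_\mu}$ in which $\hat N_1$ is identified with scalars by $\mu$. It is a twisted group algebra of $Z_\mu$, with basis $\hat b_z$. For a standard twisted brane put
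\[
I_\mu(X,\sigma)=\int_{X^{t,\sigma}}h_\sigma(t,x)\,P(x)\,d\nu(x)\ \in\cA_\mu,\qquad t=t_\mu .
\]
By \eqref{twist}, the domain is empty unless the degree of $\sigma$ fixes $\mu$.

\begin{proposition}\label{Imu}
The map $I_\mu$ takes fusion to the product of $\cA_\mu$, and opposites to adjoints. In degree $1$ it equals $\chi(X,\sigma)(t_\mu)$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{B}(2) and the multiplicativity of $h$. Passing to the opposite inverts $h$ and transposes $B$. This exchanges $m_u$ with $m_{\bar u}$, and so conjugates $P$.

In degree $1$, a component $F$ is a product of $T$-orbits in conjugacy classes and of cosets $N_y\times N_{y'}\subset D$. It is therefore an orbit of a torus whose action on $X$ commutes with $\sigma^{-1}t$. The eigenbundles are homogeneous, so $U_F=1$. The orbit map onto $F$ is injective on real cohomology, and as a map to $X$ it factors through a power of $\tG$. Hence every closed 2-form on $X$ is exact on $F$. This applies to $\beta-\omega^\kappa$, so $\int_Fe^\beta=\nu(F)$ by Lemma \ref{B}(3). Now use Proposition \ref{local}.
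\end{proof}

\subsection{The contribution of a conjugacy class}

Let $z\in Z$ fix $\lambda$ and $\mu$. Let $\phi$ be a one-dimensional representation of $\hat N_{\la z\ra}$ of weight $\lambda$, and let $\sigma=\sigma_z$ be given by \eqref{sigmaz}. We use the notation of Lemma \ref{pairs} and regard $\hat b=\hat b_z$ as an element of $\cL(a,b)$. Write
\[
t=t_\mu=ae^{v'},\qquad g_\lambda=ae^v,\qquad v'\in\Alc_z,\quad v\in\overline{\Alc_z}.
\]

\begin{lemma}\label{modular}
$({}^f\hat b,\hat b^{-1})=e^{-3\pi i\la o_z,o_z\ra}$.
\end{lemma}

\begin{proof}
Since $|o_z-\xi_z|=|o_z|$, we have $\lambda(\xi_z)=\la o_z,\xi_z\ra=\frac12\la\xi_z,\xi_z\ra\in\ZZ$. So $\phi(s(z))=1$, and we may work modulo $\la z\ra$.

Let $\varphi:\ZZ^2\to K_z/\la z\ra$ send the basis $e_1,e_2$ to $a,b$. Since $H^3(\ZZ^2,U(1))=0$, we can choose lifts $\hat p$ of the images of the $\varphi(p)$ in $G$, together with associative isomorphisms $\hat p\hat q\cong\widehat{p+q}$. Their commutators $c(p,q)\in\cL(\varphi(p),\varphi(q))$ are bimultiplicative, with $c(p,p)=1_{\varphi(p)}$ and $(c(p,q),c(q,p))=1$. Another choice multiplies $c(p,q)$ by $u^{\det(p,q)}$ for some $u\in U(1)$. The assertion is independent of the phase of $\hat b$, so take $\hat b=c(e_1,e_2)$.

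Consider the group of pairs $(n,A)\in K_z\times SL_2(\ZZ)$ with $n\varphi n^{-1}=\varphi\circ A$. It has a character $\vartheta$, defined by
\[
{}^nc(p,q)=\vartheta(n,A)^{\det(p,q)}\,c(Ap,Aq).
\]
By Lemma \ref{pairs}(1), it maps onto $SL_2(\ZZ)$. If $A=1$, then $n\in N_{z^j}$ for some $j$, because $a$ is regular in $K_z$. Applying $\phi$ to ${}^n\hat b=\hat n\hat b\hat n^{-1}$ gives $\vartheta(n,1)=1$. So $\vartheta$ is a character of $SL_2(\ZZ)$.

Put $A_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $A_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The matrix $A_1$ is realized by some $n\in T_z$, and ${}^n\hat b=\vartheta(A_1)\,1_a\hat b$. By \eqref{stokes} and $\lambda(o_z)=\la o_z,o_z\ra$,
\[
\vartheta(A_1)=\phi(1_a)^{-1}=e^{-\pi i\la o_z,o_z\ra}.
\]
The matrix $A_2$ is realized by $f$. Hence ${}^f\hat b=\vartheta(A_2)c(-e_2,e_1)$, while $\hat b^{-1}=c(e_1,-e_2)$. The required pairing is therefore $\vartheta(A_2)$. The relation $A_2=A_1(A_2A_1A_2^{-1})A_1$ gives $\vartheta(A_2)=\vartheta(A_1)^3$.
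\end{proof}

\begin{lemma}\label{hclass}
For $w\in W_z$ we have, in $\hat N$,
\[
h_\sigma(t,be^{wv})=e^{3\pi i\la o_z,o_z\ra}\,\delta_z(n_w)\,\phi(\hat b)^{-1}\,\hat b\,s(e^{wv}).
\]
\end{lemma}

\begin{proof}
The torus $\exp\ft^z$ fixes $be^{wv}$ and $h_\sigma$ is parallel, so we may replace $t$ by $a$. Write $h_\sigma(a,be^v)=c\,\hat b\,s(e^v)$. As $\la v,o_z\ra=0$, the path $\hat b\,s(e^{rv})$ is parallel. Conjugating by $f$, we find that $h_\sigma(b^{-1},g_\lambda)$ is $c$ times the transport of ${}^f\hat b$ along $ae^{rv}$. Pair this with $\hat b^{-1}$. By \eqref{normal} and \eqref{sigmaz}, we get $\phi(\hat b)^{-1}=c\,({}^f\hat b,\hat b^{-1})$. Lemma \ref{modular} now gives the case $w=1$.

The splitting $s=s_{o_z}$ is defined on all of $L$. So $\hat b^{-1}s(y)\hat b=\delta(y)\,s(b^{-1}yb)$ for some character $\delta$ of $L$. Applying $\phi$ for $y\in T$ shows that $\delta$ has weight $\lambda-w_z\lambda$, so $\delta=\delta_z$. Thus ${}^{n_w}\hat b=\delta_z(n_w)\hat b$, and the general case follows on conjugating by $n_w$.
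\end{proof}

On a conjugacy class $Y=0$, so $m_u=\age(\Ad_g^{-1}|\g_u)$. In this way $P(g)$ is defined for every $g\in N_z$. Put $\Delta=\det(1-w_z|\ft_z)$.

\begin{lemma}\label{Pclass}
For $x\in\Alc_z$ and $w\in W_z$,
\[
P(be^{wx})=\frac{\Delta^{1/2}}{J(t)}\,(-i)^{d_z}(-1)^{l(w)}\,
\e\bigl(\rho(wx)+\rho(w^{-1}v')-\la v',wx\ra_{h^\vee}\bigr).
\]
\end{lemma}

\begin{proof}
Put $y=wx$ and $g=be^y$. The sum $m_u+m_{\bar u}$ is the multiplicity of $u$ in $(\g/\g^g)_\CC$. Hence $|P(g)|=J(t)^{-1}|{\det}'(1-\Ad_t|\g^g)|^{1/2}$. Conjugation by $f$ takes $\g^g$ to $\ft$, and $t$ into $N_z^{-1}$. So the determinant is $\Delta$.

For the argument, diagonalize $a$, $b$ and $\ft^z$ simultaneously on $\g_\CC$, with eigenvalues $\e(a_j)$, $\e(b_j)$ and weights $\beta_j$. Let $((r))=r-\lfloor r\rfloor-\frac12$ for $r\notin\ZZ$, and $((r))=0$ for $r\in\ZZ$. We have $\arg(1-\e(-r))=-\pi((r))$ for $r\notin\ZZ$, and the spectrum is invariant under negation. It follows that $P(g)=|P(g)|\,\e(-\Sigma)$, where
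\[
\Sigma(v',y)=\tfrac12\sum_j\,((a_j+\beta_j(v')))\,((b_j+\beta_j(y))).
\]
Regard $\Sigma$ as a function on $\Alc_z\times w\Alc_z$. There $ae^{v'}$ and $be^y$ are regular, so no argument with $\beta_j\neq0$ is an integer, and $\Sigma$ is a polynomial. Its derivative in $y$ involves only the joint spectrum of $ae^{v'}$ and $\ft^z$. It is therefore the restriction to $\ft^z$ of
\[
\sum_{\alpha>0}(\alpha(o_z+v')-\tfrac12)\,\alpha,\qquad\text{namely}\qquad\la v',\cdot\ra_{h^\vee}-\rho .
\]
Conjugating by $fn_w^{-1}$ gives the derivative in $v'$ in the same way. Hence
\[
\Sigma=\la v',y\ra_{h^\vee}-\rho(y)-\rho(w^{-1}v')+c_w
\]
for a constant $c_w$.

To find $c_w$, let $v'$ and $y$ tend to $0$. Conjugation by $f$ shows that the spectrum is invariant under $(a_j,b_j,\beta_j)\mapsto(-b_j,a_j,\beta_j)$. This symmetry cancels the terms in which neither $a_j$ nor $b_j$ is an integer. Its square cancels those in which exactly one is. The remaining terms come from $\h$, and give
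\[
c_w=\tfrac18\sum_{\beta\text{ root of }\h}\operatorname{sign}\beta(v')\operatorname{sign}\beta(y)=\tfrac14d_z-\tfrac12l(w).\qedhere
\]
\end{proof}

\begin{proposition}\label{Iclass}
$I_\mu(\cC_\lambda,\sigma_z)=S_{0\mu}^{-1}\,\overline{S^z_{\lambda\mu}}\;\phi(\hat b_z)^{-1}\,\hat b_z$.
\end{proposition}

\begin{proof}
The domain $\cC_\lambda\cap N_z$ is a finite union of $T$-orbits, and the integrand is constant on each of them. The torus $T_z$ covers each orbit with degree $\Delta$. By \eqref{Bmoment}, the form $B$ at level $\kappa$ pulls back to $\la\xi,(1-w_z)\eta\ra_\kappa$. So each orbit has measure $\Delta^{-1/2}\vol T_z$.

To allow for singular $g_\lambda$, choose $x\in\Alc_z$ and put $v_r=(1-r)v+rx$. For $0<r\le1$ the class of $ae^{v_r}$ is identified with $\tG/T$. Letting $r\to0$ gives an equivariant map $\tG/T\to\cC_\lambda$ which commutes with translation by $z$. Its fiber over $g\in\cC_\lambda\cap N_z$ consists of the curves $ge^{r\eta}$, where $\eta$ runs through a regular adjoint orbit in $\g^g$. This orbit is a flag manifold, whose holomorphic tangent space $\mathfrak n_\eta$ is the sum of the root spaces of $\g^g$ that are positive on $\eta$. The map $z^{-1}t$ acts on it holomorphically by $\Ad_t$.

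At a fixed point $\eta$, the element $t$ fixes no non-zero vector of $\mathfrak n_\eta$, because $\g^g\cap\g^t=\ft^z$ is abelian. The formula for $m_u$ gives
\[
\lim_{r\to0}P(ge^{r\eta})=P(g)\,\det(1-t^{-1}|\mathfrak n_\eta)^{-1}.
\]
By the Atiyah--Bott formula \cite{AB} for the structure sheaf of the flag manifold, these limits add up to $P(g)$. All points of $N_z$ have the same stabilizer in $T$. So, by Lemma \ref{pairs}(3), the fixed points $\eta$ correspond bijectively to those $w$ for which $be^{wv}$ lies in the orbit of $g$. We conclude that
\[
I_\mu(\cC_\lambda,\sigma_z)=\Delta^{-1/2}\vol(T_z)\sum_{w\in W_z}h_\sigma(t,be^{wv})\lim_{r\to0}P(be^{wv_r}).
\]
Insert Lemmas \ref{hclass} and \ref{Pclass}. The exponents combine to
\[
(\mu+\rho)(wv)-\la v',wv\ra_{h^\vee}+\rho(w^{-1}v')=(\lambda+\rho)(w^{-1}v')=\la w\pi_z\zeta_\lambda,\pi_z\zeta_\mu\ra_\kappa .
\]
Finally, $\vol(T_z)/J(t)=1/(S_{0\mu}\vol(T/T_z))$.
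\end{proof}

\subsection{The contribution of a handle}

\begin{proposition}\label{Idouble}
For $y,y'\in Z_\mu$ we have $I_\mu(D,(y,y'))=S_{0\mu}^{-2}\,[\hat b_y,\hat b_{y'}]$. For all other $y,y'\in Z$ it vanishes.
\end{proposition}

\begin{proof}
The domain is $N_y\times N_{y'}$ in the first case and is empty otherwise. By uniqueness, $\epsilon$ is the tautological isomorphism for the lift $[\hat g_1,\hat g_2]$. So $h$ is the commutator of elements of $\hat N$ over $g_1$ and $g_2$, and its image in $\cA_\mu$ is $[\hat b_y,\hat b_{y'}]$.

The space $D$ is the internal fusion of the $\tG\times\tG$-space with moment maps $\Phi_1=g_1g_2$ and $\Phi_2=g_1^{-1}g_2^{-1}$, and 2-form $\varrho(g_1,g_2)+\varrho(g_1^{-1},g_2^{-1})$. In the coordinates $\xi=g_1^*\theta$, $\eta=g_2^*\bar\theta$, the form $B$ of that space is
\[
B_0=\la\xi,\xi'\ra+\la\eta,\eta'\ra+\la(1+\Ad_{g_2g_1})\xi,\eta'\ra .
\]
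This is unipotent on $V_u=\g_u\oplus\g_u$. Fusion adds the term $\la\Phi_1^*\theta(v),\Phi_2^*\bar\theta(v')\ra$. By \eqref{Bmoment} it equals $B_0(nv,v')$, where $nv$ is the vector generated by $\Phi_1^*\theta(v)$ under the second action. That action preserves $\Phi_1$, so $n^2=0$. Scaling the added term from $0$ to $1$ thus preserves the determinants, and keeps the real part non-negative. Hence $m_u=\dim\g_u$ and $P=J(t)^{-2}$, and the domain has measure $(\vol T)^2$.
\end{proof}

\subsection{The Fuchs--Schweigert formula}

The reduced space of
\[
X=\cC_{\lambda_1}\boxtimes\cdots\boxtimes\cC_{\lambda_n}\boxtimes D^{\boxtimes\mathsf g}
\]
is the moduli space of flat $\tG$-connections on a surface of genus $\mathsf g$ with boundary holonomies in the $\cC_{\lambda_i}$. Let $\gamma=(z_1,\dots,z_n;y_1,y_1',\dots,y_{\mathsf g},y_{\mathsf g}')$ be a tuple of central elements with $z_i\cdot\lambda_i=\lambda_i$ and $\prod z_i=1$. It acts on $X$ by translation, that is, by tensoring with a flat central bundle. Its lifts to the pre-quantization differ by constants in $U(1)$.

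\begin{theorem}\label{thm:FS}
Let $k$ be any positive level for $\tG$, and let $Z$ be the group generated by the entries of $\gamma$. The trace of a lift of $\gamma$ on the index space of the moduli space is
\[
c\sum_{\mu\in\Lambda_k^*,\ Z\cdot\mu=\mu}S_{0\mu}^{\,2-2\mathsf g-n}\,S^{z_1}_{\lambda_1\mu}\cdots S^{z_n}_{\lambda_n\mu},\qquad|c|=1 .
\]
In particular $c=1$ for a suitable lift. If $k$ is multiplicative for $\tG/Z$, and the lift is defined by characters $\phi_i$ as in \eqref{sigmaz}, then for any $\mu$ fixed by $Z$
\[
c=\prod_i\phi_i(\hat b_{z_i})\cdot\mu\Bigl(\prod_i\hat b_{z_i}\prod_j[\hat b_{y_j},\hat b_{y_j'}]\Bigr)^{-1}.
\]
\end{theorem}

\begin{proof}
Suppose first that $k$ is multiplicative. Combine \eqref{plancherel} with Propositions \ref{Imu}, \ref{Iclass} and \ref{Idouble}, and take complex conjugates to pass from $\gamma^{-1}$ to $\gamma$. It remains to see that $c$ does not depend on $\mu$. The difference of two weights fixed by $Z$ is invariant under every $w_z$. It extends to a character of its centralizer in $\tG$, and this centralizer contains each $K_z$. The $K_z$ are connected and semisimple, so the character is trivial on every $b_z$.

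For general $k$, put $m=2|Z|$ and embed $Z$ diagonally in $\tG^m$. Since $|Z|\la\xi_z,\xi_z\ra\in\ZZ$, the level $(k,\dots,k)$ is multiplicative for $\tG^m/Z$. Apply the first case to the $\tG^m$-space $X^m$. Up to a phase, its trace is the $m$-th power of the trace for $X$, and its sum is the $m$-th power of the sum for $X$. So the trace and the sum for $X$ have the same absolute value.
\end{proof}

\section{Fusion of $D$-branes and the Verlinde ring of $G$}

\subsection{Twisted factorization}

We return to a multiplicative level and to arbitrary $D$-branes. Fix $z\in Z$. For each $\lambda\in\Lambda_k^*$ fixed by $z$, neutral or not, choose a twisted brane $C_\lambda=(\cC_\lambda,\sigma_z)$.

\begin{proposition}\label{factor}
For all twisted branes $U$ and $V$, of degrees $z$ and $z^{-1}$,
\[
\Ind(U\boxtimes V)=\sum_{z\cdot\lambda=\lambda}\Ind(U\boxtimes C_\lambda^*)\,\Ind(C_\lambda\boxtimes V).
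\]
\end{proposition}

\begin{proof}
Write $f_\mu(\cdot)=\chi(\cdot)(t_\mu)$ and omit the sign $\boxtimes$. Let $U'$ and $V'$ also have degrees $z$ and $z^{-1}$. The product $VU'$ has degree $1$, so it commutes with $U$ by Lemma \ref{braid}. The twisted form of Theorem \ref{known}(1) gives
\[
f_\mu(UV)\,f_\mu(U'V')=f_\mu(UVU'V')=f_\mu(VU'UV')=f_\mu(VU')\,f_\mu(UV').
\]
Hence the matrix $f_\mu(UV)$, with rows indexed by $U$ and columns by $V$, has rank at most one. If $z\cdot\mu\ne\mu$ it is zero, because the fixed point set is empty by \eqref{twist}.

Let $r$ be the number of weights fixed by $z$. By \eqref{plancherel}, the matrix $\Ind(UV)$ has rank at most $r$. By \eqref{orth}, the rows $C_\lambda$ and the columns $C_\lambda^*$ form an $r\times r$ identity matrix. Adjoin the row $U$ and the column $V$. The resulting determinant vanishes, and this is the assertion.
\end{proof}

\subsection{Proof of the Main Theorem}

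\begin{theorem}\label{thm:fusion}
Put $N_{\bp\bq}^\br=\Ind_G(\cC_\bp\boxtimes\cC_\bq\boxtimes\cC_\br^*)$. These integers are the structure constants of a commutative ring $(R_k(LG),\ast)$ with unit $\chi_0$, and for all $M_1,M_2\in\cQ_{k,G}$,
\[
\chi_{k,G}(M_1\boxtimes M_2)=\chi_{k,G}(M_1)\ast\chi_{k,G}(M_2).
\]
\end{theorem}

\begin{proof}
The cover of $M\boxtimes M'$ is $(\tilde M\boxtimes\tilde M')/Z$. By \eqref{average},
\[
\Ind_G(M\boxtimes M')=|Z|^{-1}\sum_{z\in Z}\Ind\bigl((\tilde M,z)\boxtimes(\tilde M',z^{-1})\bigr).
\]
For fixed $M'$, Proposition \ref{factor} expresses this as a linear function of the characters of the $V_\lambda(M)$. By Lemma \ref{mult}, it is therefore a linear function of $\chi_{k,G}(M)$. As fusion is commutative, $\Ind_G(M_1\boxtimes M_2\boxtimes\cC_\br^*)$ is a bilinear function of $\chi_{k,G}(M_1)$ and $\chi_{k,G}(M_2)$. Since $\chi_{k,G}(\cC_\bp)=\chi_\bp$, its coefficients are the $N_{\bp\bq}^\br$. This proves the formula. The ring axioms follow from the corresponding properties of $\boxtimes$, applied to the $\cC_\bp$.
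\end{proof}

\begin{theorem}\label{thm:verlinde}
Let $M$ be a fusion product of $D$-branes $\cC_\bp$, $\cC_\bp^*$ and $D_G$. Then $\Ind_G(M)=\sum_\bs\cS_{0\bs}^2\,I_\bs(M)$, where $I_\bs$ is multiplicative under fusion and
\[
I_\bs(\cC_\bp)=\overline{\cS_{\bp\bs}}/\cS_{0\bs},\qquad
I_\bs(\cC_\bp^*)=\cS_{\bp\bs}/\cS_{0\bs},\qquad
I_\bs(D_G)=\cS_{0\bs}^{-2}.
\]
\end{theorem}

\begin{proof}
Write $M=X/\Gamma$, where $\Gamma$ is a product of groups $A$ and $Z\times Z$, and each $(X,\gamma)$ is standard. Then $\tilde M=(X\boxtimes Z)/\Gamma$. Here $Z$ is the cover of the one-point $D$-brane, on which $\gamma$ acts by the inverse of its degree. Only elements of degree $1$ have fixed points on $Z$, and $\chi(Z)(t_\mu)=\sum_{z\in Z}z^\mu$ by Proposition \ref{local}. So \eqref{average}, \eqref{plancherel} and Proposition \ref{Imu} give
\begin{equation}\label{sum}
\Ind_G(M)=|Z|\sum_{\mu\text{ neutral}}S_{0\mu}^2\,\tau(I_\mu(M)),\qquad
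I_\mu(M)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}I_\mu(X,\gamma).
\end{equation}
Here $\tau:\cA_\mu\to\CC$ is the component of degree $1$. The element $I_\mu(M)$ is multiplicative in $M$.

For neutral $\mu$ we can write $I_\mu(M)=\int_{M^{t_\mu}}h_1(t_\mu,x)P(x)\,d\nu$. As $M$ is equivariant, the integrand depends only on the image of $t_\mu$ in $G$. An element $n\in N_z$ conjugates this image to that of $t_{z\cdot\mu}$. Its action on $M$ therefore gives
\[
I_{z\cdot\mu}(M)=\hat n\,I_\mu(M)\,\hat n^{-1}.
\]
In particular $I_\mu(M)$ is central in $\cA_\mu$. It acts in an irreducible representation $\psi$ by a scalar $I_\bs(M)$, which depends only on the label $\bs=(\mu,\psi)$.

We have $\tau=|Z_\mu|^{-1}\sum_\psi\dim\psi\,\tr\psi$, and the orbit of $\mu$ has $|Z|/|Z_\mu|$ elements. Also $\cS_{0\bs}=|Z|\,|Z_\mu|^{-1}\dim\psi\,S_{0\mu}$ by \eqref{bigS}. So \eqref{sum} becomes $\sum_\bs\cS_{0\bs}^2I_\bs(M)$.

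For $\cC_\bp=\cC_\lambda/A$, Proposition \ref{Iclass} gives
\[
I_\bs(\cC_\bp)=\frac1{|A|\dim\psi\,S_{0\mu}}\sum_{z\in A\cap Z_\mu}
\overline{\phi_0(\hat b_z)\,S^z_{\lambda\mu}}\;\tr\psi(\hat b_z).
\]
By Lemma \ref{classes}, the left side is unchanged when $\phi_0$ is replaced by a conjugate under $\hat N_{Z_\lambda}$. The average of $|A|^{-1}\phi_0$ over these conjugates, extended by zero, is $|Z_\lambda|^{-1}\tr\phi$. This gives the first formula, and the second follows on taking adjoints. The third follows from Proposition \ref{Idouble} and the Schur relation $\sum_{y,y'\in Z_\mu}\psi([\hat b_y,\hat b_{y'}])=|Z_\mu|^2/(\dim\psi)^2$.
\end{proof}

The proof also shows that \eqref{bigS} depends only on the labels. Taking $M=\cC_\bp\boxtimes\cC_\bq^*$, whose index is $\delta_{\bp\bq}$, shows that $\cS$ is unitary. Since indices are real, taking $M=\cC_\bp\boxtimes\cC_\bq\boxtimes\cC_\br^*$ gives the formula for $N_{\bp\bq}^\br$. The moduli space in \eqref{verlinde} is the reduced space of $\cC_{\bp_1}\boxtimes\cdots\boxtimes\cC_{\bp_n}\boxtimes D_G^{\boxtimes\mathsf g}$, which includes bundles of every topological type. Taking this for $M$ completes the proof of the Main Theorem.

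We close by computing the coefficients at the fixed weight for the two groups studied at the end of \cite{CW}.

\subsection{The example $G=SO(3)$}

Here $k=4n$, and $z=-1$ fixes only the weight $\lambda$ of spin $n$. We have $\ft^z=0$ and $\la o_z,o_z\ra=k/8$, so $S^z_{\lambda\lambda}=i^n$. There are two labels $\pm$ over $\lambda$, and
\[
\cS_{+\pm}=\cS_{-\mp}=\frac12\Bigl(\frac{(-1)^n}{\sqrt{2n+1}}\pm i^n\Bigr).
\]
The three-holed sphere with labels $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\{\pm1\}$ has index $\frac14(1+\varepsilon_1\varepsilon_2+\varepsilon_1\varepsilon_3+\varepsilon_2\varepsilon_3)$. For $k=4$ the ring is the group ring of $\ZZ_3$, which is the Verlinde ring of $SU(3)$ at level $1$.

\subsection{The example $G=SU(3)/\ZZ_3$}

Here $k=3n$, and the fixed weight is $\lambda=n\rho$. For $z\neq1$ we have $\la o_z,o_z\ra=2k/9$, so $S^z_{\lambda\lambda}=1$. Moreover $S_{0\lambda}=1/(n+1)$ and $S_{\lambda\lambda}/S_{0\lambda}=\varepsilon$, where $\varepsilon\in\{0,\pm1\}$ is congruent to $n+1$ modulo $3$. The three-holed sphere for $SU(3)$ with all weights equal to $\lambda$ has index $n+1$.

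There are three labels $j\in\ZZ_3$ over $\lambda$. With labels $j_1,j_2,j_3$, the index for $G$ is
\[
\frac19\Bigl((n+1)\sum_{m\in\ZZ_3}\e\bigl(\tfrac{m(j_1+j_2+j_3)}3\bigr)+\varepsilon\sum_{p\ne q}\e\bigl(\tfrac{j_p-j_q}3\bigr)\Bigr).
\]
This equals $(n+1+2\varepsilon)/3$ if the labels coincide, $(n+1-\varepsilon)/3$ if they are distinct, and $0$ otherwise. For $k=3$ we obtain the group ring of $\ZZ_2\times\ZZ_2$, which is the Verlinde ring of $Spin(8)$ at level $1$.

\end{document}
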